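\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\T}{\mathsf T}
\newcommand{\s}{\mathsf s}
\newcommand{\M}{\mathrm M}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Carleson embedding by truncation]{The modulation invariant Carleson
embedding\\ outside local $L^2$ by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Plinio and Ou proved that the wave packet transform of $f\in L^p(\R)$,
$1<p<2$, belongs to outer $L^q$ for all $q>p'$, once an exceptional set defined
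by a maximal function of $f$ is discarded. We give a short, self-contained
proof, in which their multi-frequency Calder\'on-Zygmund decomposition is
replaced by cutting $f$ at one height. The same argument reaches the sharp
endpoint $q=p'$, with a constant that stays bounded as $p\to1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a Schwartz function with frequency support near the origin. The
\emph{wave packet transform} of $f:\R\to\mathbb C$ is the function
\[
F_\phi(f)(u,t,\eta)=f*\phi_{t,\eta}(u),\qquad
\phi_{t,\eta}(x)=\e^{i\eta x}\,t^{-1}\phi(x/t),
\]
on $\cZ=\R\times(0,\infty)\times\R$. Up to a multiple of $\int f_1f_2f_3$, the
trilinear forms dual to the bilinear Hilbert transforms of Lacey and Thiele
\cite{LT1,LT2} are integrals over $\cZ$ of a product of three such transforms.
Do and Thiele \cite{DT} estimated these integrals by a H\"older inequality for
outer $L^q$ spaces, followed by the \emph{Carleson embedding}
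\[
\|F_\phi(f)\|_{L^q(\s)}\le C_{q,\phi}\|f\|_q,\qquad 2<q\le\infty,
\]
which they derived from a weak type bound at $q=2$. The outer norms are defined
in Section \ref{secmain}. This range of exponents is called local $L^2$. Di
Plinio and Ou \cite[Theorem 1]{DO} found the substitute below $L^2$. If $1<p<2$
and $E$ is the part of $\cZ$ lying over the set where the $p$-averages of $f$
are large compared to $\|f\|_p$, then
\begin{equation}\label{introemb}
\|F_\phi(f)\one_{\cZ\setminus E}\|_{L^q(\s)}\le C_{p,q,\phi}\|f\|_p,
\qquad p'<q\le\infty .
\end{equation}
This inequality yields the range of \cite{LT2} for the bilinear Hilbert
transforms, and it underlies the sparse bounds of \cite{CDO,DDU}.

The proof in \cite{DO} selects the tents on which $F_\phi(f)$ is large, bounds
their overlap, and projects $f$ locally onto exponential polynomials with the
selected frequencies, in the manner of Nazarov, Oberlin and Thiele \cite{NOT}.
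The purpose of this note is to show that one truncation of $f$ does the same
job. Suppose that the $p$-averages of $f$ seen from outside $E$ are at most
$1$, and fix a level $\tau$. The part of $f$ where $\tau|f|^{p-1}>1$ is bounded
by $\tau|f|^p$. Its $L^1$ averages are therefore at most $\tau$, and this makes
its transform negligible at level $\tau$. The rest of $f$ is in $L^2$, where
the weak type bound applies. Integration in $\tau$ gives \eqref{introemb}, and
also the endpoint $q=p'$.

The closest earlier work is that of Amenta and Uraltsev \cite{AU1,AU2}. In
\cite[Theorem 7.1]{AU2} they prove a Banach-valued embedding into the iterated
outer spaces of \cite{U}, by means of three localization lemmata. For scalar
functions and $p<2$, their range is again $q>p'$. The idea of sorting $f$ into
layers by magnitude, and playing a global embedding against a local $L^1$
bound, should be credited to them. Our simplification is to let one cut depend
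on the level. Then there are no layers to sum, no iterated spaces and no
interpolation theorem for outer norms, and nothing is lost in the exponent.
Such a cut is of course the device of the classical Marcinkiewicz theorem.

Other treatments retain a multi-frequency decomposition. Uraltsev \cite{U}
adapts the argument of \cite{DO}. Di Plinio and Fragkos \cite{DF} use Gabor
expansions to prove a variant of \eqref{introemb} that is stable as $p\to1$. Di
Plinio \cite{DP} refines the decomposition to obtain an estimate for model sums
whose exponent corresponds to $q=p'$. We have not seen the endpoint embedding
itself stated before.

\subsection*{Notation}
We set $\widehat f(\zeta)=\int f(x)\e^{-i\zeta x}\dd x$. An interval $I$ has
center $c(I)$ and length $|I|$, and $\kappa I$ is its concentric dilate. The
uncentered maximal operator is $\M$, and $\M_pf=(\M|f|^p)^{1/p}$. Points of
$\cZ$ are written $z=(u,t,\eta)$, $z'=(u',t',\eta')$ and so on, and
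$\mathrm dz$ is Lebesgue measure. The constants $C$ and those implied by
$\lesssim$ are absolute.

\section{Main results}\label{secmain}

\subsection{Outer $L^q$ spaces from tents}
The definitions are those of \cite{DT,DO}. Fix $0<\alpha\le1$,
$|\beta|<\frac34$ and $0<\delta\le\frac12$; this covers the parameters allowed
in \cite{DO}. For an interval $I$ and $\xi\in\R$, let
\begin{align*}
\T(I)&=\{(u,t)\in\R\times(0,\infty):|u-c(I)|+t<|I|\},\\
\T(I,\xi)&=\{z\in\cZ:(u,t)\in\T(I),\ |\alpha t(\eta-\xi)+\beta|\le1\},\\
\T^\ell(I,\xi)&=\{z\in\T(I,\xi):t|\eta-\xi|>\delta\}.
\end{align*}
We call $\T(I,\xi)$ a \emph{tent} of \emph{length} $|I|$. Put $R=2/\alpha$. The
frequency condition says that $t(\eta-\xi)$ lies in an interval $\Theta$ of
length $R$ with $[-\frac14,\frac14]\subset\Theta\subset[-R,R]$. In particular,
for $H\ge0$,
\begin{equation}\label{slice}
\int_{\T(I,\xi)}H(u,t)\dd z=R\int_{\T(I)}H(u,t)\,\frac{\mathrm du\dd t}{t}.
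\end{equation}

The outer measure $\nu(U)$ of $U\subset\cZ$ is the infimum of the total length
of a countable family of tents covering $U$. The \emph{size} of a Borel
function $F$ on a tent is
\[
\s(F)(\T(I,\xi))=\Big(\frac1{|I|}\int_{\T^\ell(I,\xi)}|F|^2\dd z\Big)^{1/2}
+\sup_{\T(I,\xi)}|F|,
\]
and $\|F\|_{L^\infty(\s)}$ is the supremum of $\s(F)$ over all tents. For
$\tau>0$ and $0<q<\infty$, set
\begin{gather*}
\nu(\s(F)>\tau)=\inf\big\{\nu(U):U\text{ Borel},\
\|F\one_{\cZ\setminus U}\|_{L^\infty(\s)}\le\tau\big\},\\
\|F\|_{L^q(\s)}^q=\int_0^\infty q\tau^{q-1}\nu(\s(F)>\tau)\dd\tau,\qquad
\|F\|_{L^{q,\infty}(\s)}^q=\sup_{\tau>0}\tau^q\nu(\s(F)>\tau).
\end{gather*}
These norms are homogeneous and monotone in $|F|$. Since $\s$ is subadditive,
\begin{equation}\label{subadd}
|F|\le|G|+|H|,\quad\|H\|_{L^\infty(\s)}\le\tau
\quad\Longrightarrow\quad \nu(\s(F)>2\tau)\le\nu(\s(G)>\tau).
\end{equation}

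\subsection{The embedding below local $L^2$}
Let $\phi$ be a Schwartz function with\footnote{In \cite{DO} the right endpoint
is printed as $2^8\delta$. As $\phi$ is real valued there, its frequency
support is symmetric and the two conditions agree.}
\[
\supp\widehat\phi\subset[-b,b],\qquad b=2^{-8}\delta .
\]
After multiplying $\phi$ by a constant, we may and do assume that
$|\phi(x)|+|\phi'(x)|\le(1+|x|)^{-3}$. For $q>p'$, the following is
\cite[Theorem 1]{DO}, including the polynomial dependence on $\alpha$.

\begin{theorem}\label{main}
Let $1<p<2$, $f\in L^p(\R)$ and $\lambda>0$. Let $\mathcal I$ be the collection
of maximal dyadic intervals contained in
$\Omega=\{\M_p(\M f)>\lambda\|f\|_p\}$, and let
\[
E_{f,\lambda,p}=\bigcup_{I\in\mathcal I}\T(3I)\times\R .
\]
Then for all $p'\le q\le\infty$
\begin{equation}\label{cet}
\big\|F_\phi(f)\one_{\cZ\setminus E_{f,\lambda,p}}\big\|_{L^q(\s)}
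\le C\alpha^{-3/2}c_q\,\lambda^{1-\frac pq}\|f\|_p,
\end{equation}
where $c_q=(\frac q{q-2})^{1/q}$ and $c_\infty=1$.
\end{theorem}

The proof combines two bounds. The first is the $L^2$ theorem of Do and Thiele
\cite[Theorem 5.1]{DT}, which is also the starting point of \cite{DO}.

\begin{proposition}\label{L2}
If $f\in L^2(\R)$, then
$\|F_\phi(f)\|_{L^{2,\infty}(\s)}\lesssim R\|f\|_2$.
\end{proposition}

The second concerns one tent at a time. For a nonempty closed set $K\subset\R$,
let
\[
\Gamma_K=\{z\in\cZ:\dist(u,K)\le t\}.
\]

\begin{proposition}\label{local}
Let $f\in L^p(\R)$ for some $1\le p<\infty$. If $\M f\le\lambda$ on $K$, then
\[
\|F_\phi(f)\one_{\Gamma_K}\|_{L^\infty(\s)}\lesssim R^{3/2}\lambda .
\]
\end{proposition}

Bounds of this kind are standard; compare \cite[Section 4]{DT},
\cite[Lemma 7.1]{DO} and \cite[Lemma 7.2]{AU2}.

\subsection{Structure of the article}
Proposition \ref{local} is proved in Section \ref{seclocal}, and Theorem
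\ref{main} in Section \ref{secproof}. A reader who grants the theorem of Do and
Thiele needs nothing more. We reprove that theorem in the appendix, in order to
justify the explicit dependence on $R$ and to leave no time-frequency estimate
to a citation.

\section{The localized $L^\infty$ embedding}\label{seclocal}

We prove Proposition \ref{local}. The argument is the ordinary
Calder\'on-Zygmund decomposition, performed on the primitive of $f$, followed
by the classical estimate for the Marcinkiewicz integral \cite[Chapter I]{S}.

Fix a tent $\T=\T(I,\xi)$ that meets $\Gamma_K$. Replacing $f$ by
$\e^{-i\xi\cdot}f$ translates $|F_\phi(f)|$ in $\eta$, so we may assume that
$\xi=0$. Let
\[
K_I=\{y\in K:|y-c(I)|\le|I|\},\qquad \rho(x)=\dist(x,K_I).
\]
If $z\in\T\cap\Gamma_K$, a point of $K$ nearest to $u$ belongs to $K_I$. Hence
$K_I\ne\emptyset$ and
\begin{equation}\label{rho}
\rho(x)\le t+|x-u|,\qquad x\in\R,\quad z\in\T\cap\Gamma_K .
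\end{equation}

Let $P$ be a primitive of $f$. By assumption, $|P(x)-P(y)|\le\lambda|x-y|$
whenever $y\in K$. Let $L$ be the continuous function that equals $P$ on $K_I$,
is affine on the bounded components of $\R\setminus K_I$, and is constant on
the two unbounded ones. It is $\lambda$-Lipschitz. With $g=L'$ and $B=P-L$, we
have almost everywhere
\[
f=g+B',\qquad |g|\le\lambda\one_{2I},\qquad |B|\le2\lambda\rho .
\]
The last bound follows by comparing $P(x)$ and $L(x)$ with their common value
at a point of $K_I$ nearest to $x$.

\subsection{The good part}
Clearly $|F_\phi(g)|\le\lambda$. By Plancherel's theorem in $u$ and the
substitution $\theta=t\eta$,
\[
\int_{\T^\ell}|F_\phi(g)|^2\dd z
\le\frac1{2\pi}\int_\R|\widehat g(\zeta)|^2
\int_{\delta<|\theta|\le R}\int_0^\infty
|\widehat\phi(t\zeta-\theta)|^2\,\frac{\mathrm dt}t\dd\theta\dd\zeta
\lesssim R\|g\|_2^2\lesssim R\lambda^2|I|,
\]
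because the innermost integrand vanishes unless
$|\theta|/2\le t|\zeta|\le2|\theta|$. Thus
$\s(F_\phi(g))(\T)\lesssim R^{1/2}\lambda$.

\subsection{The bad part}
On $\T$ we have $t|\eta|\le R$, so $|\phi_{t,\eta}'(x)|\le Rt(t+|x|)^{-3}$.
Integration by parts and \eqref{rho} show that on $\T\cap\Gamma_K$
\[
|F_\phi(B')(z)|\le2R\lambda H(u,t),\qquad
H(u,t)=\int_\R t\,k(x,u,t)\dd x,
\]
where
\[
k(x,u,t)=\frac{\rho(x)}{(t+|x-u|)^3}\one_{\{\rho(x)\le t+|x-u|\}}
\le\frac1{(t+|x-u|)^2}.
\]
In particular $H\le2$. The region $\{(u,t):t>0,\ t+|x-u|\le r\}$ has area
$r^2$. Hence the integral of $k(x,\cdot,\cdot)$ over $\T(I)$ is at most
\[
\rho(x)\int_{\rho(x)}^\infty\frac{2r\dd r}{r^3}=2,
\]
or is zero if $\rho(x)=0$. For $x\notin4I$ it is also at most
$4|I|^2|x-c(I)|^{-2}$, since $\T(I)$ has area $|I|^2$ and
$|x-u|\ge|x-c(I)|/2$ there. Integrating these two bounds in $x$ gives
\[
\int_{\T(I)}H^2\,\frac{\mathrm du\dd t}t
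\le2\int_\R\int_{\T(I)}k(x,u,t)\dd u\dd t\dd x\le24|I| .
\]
By \eqref{slice}, $\s(F_\phi(B')\one_{\Gamma_K})(\T)\lesssim R^{3/2}\lambda$.
This proves Proposition \ref{local}.\qed

\section{Proof of Theorem \ref{main}}\label{secproof}

\subsection{The exceptional set}
Both sides of \eqref{cet} are homogeneous in $f$ and $\Omega$ is unchanged when
$f$ is multiplied by a nonzero constant, so we may assume that
$\lambda\|f\|_p=1$. The set $\Omega$ is open, and it has finite measure by the
maximal theorem. Let $K=\R\setminus\Omega$. Since $|f|\le\M f$ almost
everywhere,
\begin{equation}\label{onK}
\M(|f|^p)\le1\quad\text{on }K .
\end{equation}
Moreover $\cZ\setminus E_{f,\lambda,p}\subset\Gamma_K$. Indeed, let
$z\notin E_{f,\lambda,p}$. If $u\in K$, there is nothing to prove. Otherwise
$u$ lies in some $I\in\mathcal I$, and $(u,t)\notin\T(3I)$ forces $t\ge2|I|$.
The dyadic parent of $I$ meets $K$, so $\dist(u,K)\le2|I|\le t$.

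It therefore suffices to estimate $F=F_\phi(f)\one_{\Gamma_K}$.

\subsection{The truncation}
Let $A=CR^{3/2}$ be a constant for which both Propositions \ref{L2} and
\ref{local} hold. By \eqref{onK} and H\"older's inequality, $\M f\le1$ on $K$.
Hence $\|F\|_{L^\infty(\s)}\le A$, which settles the case $q=\infty$.

Let $p'\le q<\infty$. For $0<\tau<1$, split
\[
f=f_\tau+f^\tau,\qquad f_\tau=f\one_{\{\tau|f|^{p-1}\le1\}} .
\]
Then $|f^\tau|\le\tau|f|^p$, so $\M f^\tau\le\tau$ on $K$ by \eqref{onK}.
Proposition \ref{local} gives
\[
\|F_\phi(f^\tau)\one_{\Gamma_K}\|_{L^\infty(\s)}\le A\tau .
\]
The function $f_\tau$ is bounded and in $L^p$, hence in $L^2$. By
\eqref{subadd} and Proposition \ref{L2},
\[
\nu(\s(F)>2A\tau)\le\nu\big(\s(F_\phi(f_\tau))>A\tau\big)
\le\tau^{-2}\|f_\tau\|_2^2 .
\]
For $\tau\ge1$ the left hand side vanishes. By Tonelli's theorem,
\[
(2A)^{-q}\|F\|_{L^q(\s)}^q\le\int_0^1q\tau^{q-3}\|f_\tau\|_2^2\dd\tau
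=\frac q{q-2}\int_{\{f\ne0\}}|f|^2\min\{1,|f|^{1-p}\}^{q-2}\dd x .
\]
As $q-2\ge p'-2>0$, the last integrand is at most
$|f|^{2-(p-1)(p'-2)}=|f|^p$. We conclude that
\[
\|F\|_{L^q(\s)}\le2Ac_q\|f\|_p^{p/q}=2Ac_q\,\lambda^{1-\frac pq}\|f\|_p,
\]
and Theorem \ref{main} is proved.\qed

\begin{remark}
The proof is unchanged if $\Omega$ is replaced by the smaller set
$\{\M_pf>\lambda\|f\|_p\}$. Also, $c_q\le2$ for $q\ge3$, so the constant in
\eqref{cet} is uniform in $1<p\le\frac32$ and $q\ge p'$.
\end{remark}

\begin{remark}[Sharpness]
If $\phi\ne0$, then \eqref{cet} fails for every $q<p'$. Take $\lambda=1$ and
$f=\eps^{-1/p}\psi(\cdot/\eps)$, where $\psi\ge0$ is a smooth bump on $[-1,1]$
with $\|\psi\|_p=1$. By the maximal theorem, $E_{f,1,p}\subset\{t<t_0\}$ for
some $t_0$ independent of $\eps$. Choose $u_0$ with $\phi(u_0/t_0)\ne0$. For
small $\eps$, we have $|F_\phi(f)|\ge c\,\eps^{1/p'}$ on the segment
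$\{(u_0,t_0,\eta):|\eta|\le1/(2\eps)\}$, with $c>0$ independent of $\eps$. A
tent meeting this segment has length at least $t_0$ and covers a piece of it no
longer than $R/t_0$. The segment thus has outer measure at least
$t_0^2/(R\eps)$, and the left hand side of \eqref{cet} is at least a multiple
of $\eps^{1/p'-1/q}$.
\end{remark}

\appendix
\section{The weak $L^2$ embedding}

We prove Proposition \ref{L2} by the selection and $TT^*$ method of \cite{LT3}
and \cite[Section 5]{DT}. Let $F=F_\phi(f)$, which is continuous. By
homogeneity, it suffices to find a Borel set $U$ with
\begin{equation}\label{goal}
\nu(U)\lesssim R^2\|f\|_2^2,\qquad
\|F\one_{\cZ\setminus U}\|_{L^\infty(\s)}\le3 .
\end{equation}
We first treat $F\one_Y$, where $Y\subset\cZ$ is compact and nonempty. Let
$t_*>0$ and $t^*$ be the least and the greatest value of $t$ on $Y$.

Write $F(z)=\langle f,\varphi_z\rangle$ with
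$\varphi_z(x)=\overline{\phi_{t,\eta}(u-x)}$. Then $\widehat{\varphi_z}$ is
supported in $\{\zeta:t|\zeta-\eta|\le b\}$, and $|\varphi_z(x)|\le w_t(x-u)$,
where $w_t(x)=t(t+|x|)^{-2}$. The function $w_t$ has integral $2$ and is
comparable to the Poisson kernel, so $w_t*w_{t'}\lesssim w_t$ for $t'\le t$.
Write $z'\prec z$ if $t'\le t$ and $t'|\eta-\eta'|\le2b$. Then
\begin{gather}
|\langle\varphi_z,\varphi_{z'}\rangle|\lesssim
w_t(u-u')\one_{\{z'\prec z\}}\qquad\text{if }t'\le t,\label{orth}\\
t''|\eta'-\eta''|\le4b\qquad\text{if }z',z''\prec z\text{ and }t''\le t'.
\label{trans}
\end{gather}

\subsection{Large values}
As long as it is possible, choose a point $z_n\in Y\setminus\bigcup_{m<n}U_m$
with $|F(z_n)|\ge1$ and $t_n$ maximal, and set
\[
U_n=\{z:|u-u_n|+t<3t_n,\ t|\eta-\eta_n|<\tfrac14\}.
\]
This open set lies in a tent of length $3t_n$, and $t_1\ge t_2\ge\cdots$.

Fix $n$. If $n\le m<l$ and $z_m,z_l\prec z_n$, then \eqref{trans} and
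$z_l\notin U_m$ give $|u_l-u_m|\ge t_m+t_l$. The corresponding intervals
$(u_m-t_m,u_m+t_m)$ are therefore pairwise disjoint, and on each of them
$w_{t_n}(\cdot-u_n)\ge\frac14w_{t_n}(u_m-u_n)$. By \eqref{orth},
\[
\sum_{m\ge n}t_m|\langle\varphi_{z_n},\varphi_{z_m}\rangle|
\lesssim\int w_{t_n}=2 .
\]
Hence $h=\sum_{n\le N}t_n\frac{F(z_n)}{|F(z_n)|}\varphi_{z_n}$ satisfies
$\|h\|_2^2\lesssim\sum_{n\le N}t_n\le\langle f,h\rangle$, and the
Cauchy-Schwarz inequality gives $\sum_{n\le N}t_n\lesssim\|f\|_2^2$. Since
$t_n\ge t_*$, the selection stops. On $W_1=Y\setminus\bigcup_nU_n$ we have
$|F|<1$.

\subsection{Heavy tents}
Let $\T^+(I,\xi)=\{z\in\T(I,\xi):t(\eta-\xi)>\delta\}$. Given $W_n$, call
$\T(I,\xi)$ \emph{heavy} if
\[
\int_{\T^+(I,\xi)\cap W_n}|F|^2\dd z>|I| .
\]
A heavy tent has $|I|>t_*$ and $\xi<\max_Y\eta$. If there is one, choose a
heavy $\T(I_n,\xi_n)$ such that $\xi<\xi_n+\delta/(2t^*)$ for every heavy
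$\T(I,\xi)$, and set
\[
S_n=\T^+(I_n,\xi_n)\cap W_n,\qquad W_{n+1}=W_n\setminus\T(3I_n,\xi_n).
\]
The sets $S_n$ are pairwise disjoint. With $\kappa=4R/\delta$, we claim that
\begin{equation}\label{sep}
z\in S_n,\quad z'\in S_m,\quad\kappa t'\le t,\quad t'|\eta-\eta'|\le4b
\quad\Longrightarrow\quad|u-u'|\ge2|I_n| .
\end{equation}
Indeed, $t'|\eta'-\xi_n|\le4b+R/\kappa\le\delta/2$, whereas
$t'(\eta'-\xi_m)>\delta$. So $\xi_n>\xi_m+\delta/(2t^*)$. Since the sets $W_n$
decrease, the selection rule forces $m>n$, whence $z'\notin\T(3I_n,\xi_n)$. As
$t'|\eta'-\xi_n|\le\frac14$, this means that $|u'-c(I_n)|+t'\ge3|I_n|$.
Comparison with $|u-c(I_n)|+t<|I_n|$ proves \eqref{sep}.

Now let $S=S_1\cup\dots\cup S_N$ and
\[
Q=\int_S|F|^2\dd z\ge\sum_{n\le N}|I_n|,\qquad h=\int_SF(z)\varphi_z\dd z .
\]
Then $Q=\langle f,h\rangle$ is finite, and by \eqref{orth}
\[
\|h\|_2^2\lesssim\iint_{z,z'\in S,\ z'\prec z}
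|F(z)||F(z')|\,w_t(u-u')\dd z'\dd z .
\]
On the region $\kappa t'>t$, the integral of the kernel $w_t(u-u')$ with either
$z$ or $z'$ fixed is at most $8b\kappa\le R$. By Schur's test, this region
contributes at most $RQ$.

On the region $\kappa t'\le t$ we use $|F|<1$. Fix $z\in S_n$ and $u'$, and
consider the set of admissible pairs $(t',\eta')$. By \eqref{sep}, it is empty
unless $|u-u'|\ge2|I_n|$. By \eqref{trans} and \eqref{sep}, applied to two
points with the same first coordinate $u'$, any two of its scales have ratio
less than $\kappa$. Its area is therefore at most $4b\log\kappa\le R$.
Integrating in $u'$ and using \eqref{slice}, we bound the contribution of this
region by
\[
R\sum_{n\le N}\int_{\T(I_n,\xi_n)}\frac t{|I_n|}\dd z
=R^2\sum_{n\le N}|I_n|\le R^2Q .
\]
Thus $Q^2\lesssim R^2Q\|f\|_2^2$, and
$\sum_{n\le N}|I_n|\lesssim R^2\|f\|_2^2$. Since $|I_n|>t_*$, the selection
stops.

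Repeat it on the remaining set for the lower halves $t(\eta-\xi)<-\delta$, with
the order of the frequencies reversed. Altogether we obtain finitely many
tents, of total length $\lesssim R^2\|f\|_2^2$, outside of which $F\one_Y$ has
size at most $\sqrt2+1<3$.

\subsection{Passage to the limit}
Let $\mathcal D$ be the countable family of tents $\T(J,\xi)$ with $|J|=2^k$,
$c(J)\in2^{k-1}\mathbb Z$ and $\xi\in2^{-k}\mathbb Z$ for some $k\in\mathbb Z$.
Every tent $\T(I,\xi)$ is covered by two members of $\mathcal D$ of length less
than $4|I|$. To see this, take $2|I|\le2^k<4|I|$, a center nearest to $c(I)$,
and the two frequencies on either side of $\xi$, and recall that
$|\Theta|\ge2$.

Let $Y_j$ be compact sets increasing to $\cZ$. By the above, there are finite
families $\mathcal T_j\subset\mathcal D$, of total length at most
$\Lambda=CR^2\|f\|_2^2$, whose unions $V_j$ satisfy
$\|F\one_{Y_j\setminus V_j}\|_{L^\infty(\s)}\le3$. After a diagonal argument,
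each member of $\mathcal D$ belongs either to all but finitely many
$\mathcal T_j$, or to only finitely many. Let $U$ be the union of the tents of
the first kind. Their total length is at most $\Lambda$.

A point of $\cZ$ lies in only finitely many members of $\mathcal D$ of length
at most $\Lambda$. Hence each $z\notin U$ belongs to $Y_j\setminus V_j$ for all
large $j$. Fatou's lemma now gives \eqref{goal}, and Proposition \ref{L2}
follows.\qed

\end{document}
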